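\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\wX}{\widetilde{\mathcal X}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\wT}{\widetilde{T}}
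\newcommand{\wY}{\widetilde{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Kgm}{K_0(\mathrm{DG}_k^{\mathrm{gm}})}
\newcommand{\Ksat}{K_0(\mathrm{DG}_k^{\mathrm{sat}})}

\title{Categorical measures without destackification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bergh, Gorchinskiy, Larsen, and Lunts proved that, under certain conditions on stabilizers, the equivariant categorical measure of a variety with a finite group action is the categorical measure of its extended quotient. We give a short proof of this theorem in full generality. The destackification theorem is replaced by an induction on the order of stabilizers for quotients by tori, whose step is one explicit weighted blow-up followed by a quotient by a reflection.
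\end{abstract}

\tableofcontents

\section{Introduction}

A variety with an action of a finite group has two natural classes in the Grothendieck ring of dg-categories. One comes from equivariant sheaves and the other from the extended quotient. The main theorem of Bergh, Gorchinskiy, Larsen, and Lunts~\cite{BGLL} gives conditions under which these classes agree, and our purpose is to prove it by simpler means.

\bigskip

We begin with the background. Let a finite group $G$ act on a variety $X$ over a field $k$ of characteristic zero. The {\it extended quotient} is
$$
X/^{\ex}G:=\{(g,x)\in G\times X\mid gx=x\}/G\,,
$$
where $G$ acts on itself by conjugation. Atiyah and Segal~\cite{AS} in topology, and Vistoli~\cite{Vis} in algebraic geometry, showed that it computes equivariant $K$-theory after an extension of coefficients.

To ask for an integral statement, one uses the {\it categorical measure} $\mu$ of Bondal, Larsen, and Lunts~\cite{BLL} and its equivariant version $\mu^G$. These are additive for decompositions into invariant locally closed pieces. On a smooth projective variety, they return the class of the (equivariant) derived category. Their values lie in the Grothendieck ring $\Kgm$ of geometric dg-categories, which maps to the Grothendieck ring $\Ksat$ of saturated ones.

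\medskip

The difficulty in comparing $\mu^G(X)$ with $\mu(X/^{\ex}G)$ is already present for a free action. The first class is computed on an equivariant compactification of $X$, where stabilizers appear, and the second on an unrelated compactification of $X/G$. In~\cite{BGLL}, the two are connected by Bergh's destackification theorem~\cite{Ber}. Another route goes through Bergh's presentation of the Grothendieck group of Deligne--Mumford stacks~\cite{Ber1}. It uses weak factorization for stacks, which in turn rests on destackification. Later forms of destackification build either on Bergh's algorithm~\cite{BR} or on torification~\cite{ATW}.

\bigskip

We now state the results. The first is~\cite[Theor.\,A]{BGLL}, in the stronger form of~\cite[Theor.\,6.5]{BGLL}. For a finite group $N$, write $C(N)$ for the set of its conjugacy classes and $\Irr(N)$ for the set of isomorphism classes of its irreducible representations over $k$.

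\begin{maintheo}\label{thmA}
Let $G$ be a finite group and let $X$ be a $G$-variety over a field $k$ of characteristic zero. Assume that whenever $N\subset G$ is the stabilizer of a $\bar k$-point of $X$, with normalizer $K\subset G$ and quotient $H:=K/N$, the following holds:
\begin{itemize}
\item[(i)] each irreducible $\bar k$-representation of $N$ can be realized over $k$;
\item[(ii)] the action of $N$ on $\bigoplus_{W\in\Irr(N)}W$ is the restriction of a linear action of $K$;
\item[(iii)] the $H$-sets $C(N)$ and $\Irr(N)$ are isomorphic.
\end{itemize}
Then $\mu^G(X)=\mu(X/^{\ex}G)$ in $\Kgm$, and hence in $\Ksat$.
\end{maintheo}

We derive it from a formula for {\it torus quotients}. These are smooth stacks $[P/T]$, with $T$ a split torus acting with finite stabilizers, that have a projective coarse space (see Definition~\ref{def:torus} and Theorem~\ref{theo:torus}).

\begin{maintheo}\label{thmB}
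Let $\cX$ be a torus quotient with coarse space $Y$, and let $Y_m\subset Y$ be the locus where the stabilizer has order $m$. Then the derived dg-category $\cD(\cX)$ is geometric, and
$$
\{\cD(\cX)\}=\sum_{m\geqslant 1}m\cdot\mu(Y_m)\quad\text{in }\Kgm\,.
$$
\end{maintheo}

\bigskip

The argument has two ingredients. The first proves Theorem~\ref{thmB}. Take a subgroup $\bmu_n\subset T$ and a component of its fixed locus, and represent the conormal weights by integers $0<w_i<n$. After blowing up this component with the weights $w_i$, the group $\bmu_n$ acts as a reflection, so dividing by it preserves smoothness. Over the center, the blow-up multiplies the order of a stabilizer by at most some $w_i$, and the quotient divides it by $n$. Thus the order drops. By induction on dimension, neither operation affects the validity of the formula. Since the formula makes sense for every closed substack, there is no boundary divisor to keep track of.

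The second ingredient brings finite groups into this setting. By descent of vector bundles, a free $G$-variety maps piecewise to the flag variety of a faithful representation of $G$. For a smooth projective $G$-variety $X$ that maps to this flag variety, $[X/G]$ is a torus quotient. This settles free actions, and Theorem~\ref{thmA} then follows from Schur's lemma.

The proof uses no destackification, normal crossings compactifications, Grothendieck rings of stacks, or Brauer groups. Weak factorization enters only through Bittner's presentation, which is needed to define the measures. We also avoid the geometricity theorem of Bergh, Lunts, and Schn\"urer~\cite{BLS}, whose proof depends on destackification: the case needed to define $\mu^G$ comes out of the same induction. The finer identity in the Grothendieck ring of stacks~\cite[Theor.\,E]{BGLL} is neither used nor reproved.

\medskip

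Several of the tools are borrowed. Locally, our inductive step is the classical partial resolution of a cyclic quotient singularity of type $\frac1n(w_1,\ldots,w_r)$, compare Fujiki~\cite{Fuj}. Derived categories under such toric modifications were studied by Kawamata~\cite{Kaw}. The description of weighted blow-ups by extended Rees algebras is as in Quek--Rydh~\cite{QR} and W{\l}odarczyk~\cite{Wlo}. Their semiorthogonal decomposition is due to Li~\cite{Li}, after Orlov~\cite{O0} and Ishii--Ueda~\cite{IU}; we include a proof of the case we need. The flag variety, familiar from the splitting principle, replaces the reduction to diagonalizable stabilizers of Reichstein and Youssin~\cite{RY}. The use of Orlov's gluing theorem to obtain geometricity follows~\cite{BLS}. Finally, the passage from free actions to Theorem~\ref{thmA} is a shortened form of the one in~\cite{BGLL}.

\bigskip

Section~\ref{sec:not} sets up notation and states the results that we quote. Section~\ref{sec:wb} treats derived categories of weighted blow-ups. Section~\ref{sec:torus} contains the inductive step and the proof of Theorem~\ref{thmB}. In Section~\ref{sec:main}, we deduce Theorem~\ref{thmA}.

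\section{Terminology and conventions}\label{sec:not}

The field $k$ has characteristic zero. Varieties are reduced separated schemes of finite type over $k$ and may be reducible. Stabilizers are those of geometric points. Tori are split, and $\bmu_n$ is the group scheme of $n$-th roots of unity. A function $f$ is a {\it semi-invariant of weight $\chi$} if $f(\tau x)=\chi(\tau)f(x)$. We identify $\mathbb Z$-gradings with $\Gm$-actions, so that degree equals weight.

All stacks are quotients of quasi-projective varieties by reductive groups acting with finite stabilizers. For a smooth stack $\cX$, we write $D^b(\cX)$ for the bounded derived category of coherent sheaves and $\cD(\cX)$ for its standard dg-enhancement. Functors between derived categories are understood to be derived. Those used below are built from pull-backs, push-forwards, twists by line bundles, and equivalences of abelian categories, so they lift to the enhancements.

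A dg-category is {\it geometric} if it is quasi-equivalent to the part of $\cD(X)$ given by an admissible subcategory of $D^b(X)$, for some smooth projective variety $X$. The group $\Kgm$ has a generator $\{\cM\}$ for each quasi-equivalence class of such categories, and a relation $\{\cM\}=\{\cM_1\}+\{\cM_2\}$ for each semiorthogonal decomposition. A dg-category is {\it proper} if its morphism complexes have finite-dimensional total cohomology.

For a finite group $G$, the group $K_0(\Var_k^G)$ is generated by $G$-varieties, with relations $\{X\}=\{Z\}+\{X\smallsetminus Z\}$ for closed invariant $Z\subset X$. Every $G$-variety has a finite stratification by invariant affine subvarieties. If a quotient by $G$ is only an algebraic space, its class is defined by means of such a stratification. Since taking invariants is exact, these classes are additive.

\medskip

Apart from standard facts on coherent sheaves and affine quotients, we quote three results.

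\begin{theo}[{Equivariant resolution, see~\cite[Ch.\,3]{Kol}}]\label{theo:res}
Every projective $G$-variety is the target of an equivariant birational morphism from a smooth projective $G$-variety which is an isomorphism over the smooth locus.
\end{theo}

\begin{theo}[{Bittner~\cite[Theor.\,3.1, Lem.\,7.1]{Bit}}]\label{theo:Bit}
The group $K_0(\Var_k^G)$ is presented by classes of smooth projective $G$-varieties and the relations $\{\varnothing\}=0$ and $\{\widetilde X\}-\{E\}=\{X\}-\{Z\}$. Here $\widetilde X$ is the blow-up of $X$ along a smooth closed invariant subvariety $Z$, and $E$ is the exceptional divisor.
\end{theo}

\begin{theo}[{Orlov~\cite[Theor.\,4.15]{Orl}}]\label{theo:glue}
A proper pre-triangulated dg-category that has a semiorthogonal decomposition with geometric components is geometric.
\end{theo}

Conversely, a semiorthogonal component of a geometric dg-category is admissible~\cite{BK}, and therefore geometric.

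The measure $\mu^G\colon K_0(\Var_k^G)\to\Kgm$ is the homomorphism that sends a smooth projective $G$-variety $X$ to $\{\cD([X/G])\}$. For trivial $G$ it is denoted by $\mu$, and it exists by Theorem~\ref{theo:Bit} and the blow-up formula~\cite{BLL}. For general $G$, we check its existence in Proposition~\ref{prop:exist} and do not use it before then.

\section{Weighted blow-ups}\label{sec:wb}

\subsection{The local model}

Let $w=(w_1,\ldots,w_r)$ be positive integers, with $r\geqslant1$, and put $|w|:=\sum w_i$. Grade $k[t,y_1,\ldots,y_r]$ by $\deg t=-1$ and $\deg y_i=w_i$. The functions $x_i=t^{w_i}y_i$ define a proper morphism
$$
\cB_w:=\big[\big(\bbA^1\times(\bbA^r\smallsetminus 0)\big)/\Gm\big]\longrightarrow\bbA^r\,.
$$
It is an isomorphism away from the origin, and the divisor $t=0$ is the weighted projective stack $\cP(w)$. For $w=(1,\ldots,1)$, this is the usual blow-up of the origin. For $w=(n)$, setting $y_1=1$ identifies it with $[\bbA^1/\bmu_n]\to\bbA^1$, $t\mapsto t^n$.

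\begin{defi}
A morphism of smooth stacks $\pi\colon\wX\to\cX$ is a {\it weighted blow-up} with weights $w$ and smooth closed {\it center} $\cZ\subset\cX$ if it is an isomorphism over $\cX\smallsetminus\cZ$ and $\cZ$ is covered by charts of the following kind. A chart is an affine scheme $U$, smooth over $\cX$, with a smooth morphism $x\colon U\to\bbA^r$ such that $\cZ\times_\cX U=x^{-1}(0)$ and $\wX\times_\cX U\simeq U\times_{\bbA^r}\cB_w$ over $U$.
\end{defi}

The {\it exceptional divisor} $\cE$ is the reduced preimage of $\cZ$. It is smooth, being given by $t=0$ in each chart. Denote the natural morphisms by $j\colon\cE\to\wX$, $p\colon\cE\to\cZ$, and $i\colon\cZ\to\cX$. Put $\cO(1):=\cO(-\cE)$. In a chart, sections of $\cO(d)$ are functions of degree $d$.

\begin{lemma}\label{lem:local}
\hspace{0cm}
\begin{itemize}
\item[(i)] We have $\pi_*\cO=\cO$, $p_*\cO=\cO$, and $p_*\cO(d)=0$ for $-|w|<d<0$.
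\item[(ii)] An object $F\in D^b(\wX)$ with $\pi_*F(d)=0$ for all $0\leqslant d<|w|$ is zero. The same holds for $\cE$ and $p$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ By flat base change, it suffices to treat $\cB_w$ and $\cP(w)$. Let $S$ be $k[t,y]$ or $k[y]$, respectively. The local cohomology of $S$ along $y=0$ is spanned by monomials in which every $y_i$ has a negative exponent, so it lives in degrees at most $-|w|$. Hence $R\Gamma(\cO(d))=S_d$ for $d>-|w|$. Now $k[t,y]_0=k[x]$, $k[y]_0=k$, and $k[y]_d=0$ for $d<0$.

$(ii)$ This is clear away from $\cZ$. Over a chart, our stack is $[Q/\Gm]$ with $Q$ quasi-affine, and the Koszul complex of $y_1,\ldots,y_r$ is exact on $Q$. Its extreme terms are $\cO(-|w|)$ and $\cO$, and the others are sums of $\cO(d)$ with $-|w|<d<0$. So the vanishing of $R\Gamma(F(d))$ for $|w|$ consecutive values of $d$ implies it for all $d$. Thus $R\Gamma(Q,F)=\bigoplus_dR\Gamma(F(d))=0$, and $F=0$ because $Q$ is quasi-affine.
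\end{proof}

\subsection{Semiorthogonal decompositions}

The next statement is contained in the work of Li~\cite{Li}, and the proof is the usual one for blow-ups. For $A\in D^b(\cZ)$, put $\Phi_d(A):=(p^*A)(-d)$.

\begin{prop}\label{prop:sod}
There are semiorthogonal decompositions into images of fully faithful functors
$$
D^b(\cE)=\langle\Phi_{|w|-1},\ldots,\Phi_1,\Phi_0\rangle\,,\qquad
D^b(\wX)=\langle j_*\Phi_{|w|-1},\ldots,j_*\Phi_1,\pi^*\rangle\,.
$$
In particular, if $\cD(\cX)$, $\cD(\wX)$, $\cD(\cZ)$, and $\cD(\cE)$ are geometric, then
\begin{equation}\label{eq:blowup}
\{\cD(\wX)\}-\{\cD(\cE)\}=\{\cD(\cX)\}-\{\cD(\cZ)\}\,.
\end{equation}
\end{prop}
\begin{proof}
The functors $\pi^*$, $\Phi_d$, and $j_*\Phi_d$ have right adjoints, which send $F$ to $\pi_*F$, $p_*F(d)$, and $p_*\big(j^*F(d-1)\big)[-1]$, respectively. So each sequence, once known to be fully faithful and semiorthogonal, is full provided that no non-zero object is killed by all the right adjoints.

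By the projection formula,
$$
\RHom(\Phi_dA,\Phi_eB)=\RHom\big(A,B\otimes p_*\cO(d-e)\big)\,.
$$
By Lemma~\ref{lem:local}$(i)$, this is $\RHom(A,B)$ for $d=e$ and zero for $0\leqslant d<e<|w|$. Together with Lemma~\ref{lem:local}$(ii)$, this gives the first decomposition.

For the divisor $\cE$, we have the standard triangle $F(1)[1]\to j^*j_*F\to F$. It shows that the cone of
$$
\RHom(\Phi_dA,\Phi_eB)\longrightarrow\RHom(j_*\Phi_dA,j_*\Phi_eB)
$$
is $\RHom(\Phi_{d-1}A[1],\Phi_eB)$, which vanishes for $1\leqslant d\leqslant e<|w|$. Hence the functors $j_*\Phi_d$ are fully faithful and semiorthogonal. Lemma~\ref{lem:local}$(i)$ also shows that $\pi^*$ is fully faithful and that $\pi_*j_*\Phi_eB=i_*\big(B\otimes p_*\cO(-e)\big)=0$ for $0<e<|w|$.

Finally, suppose that $\pi_*F=0$ and $p_*\big(j^*F(d-1)\big)=0$ for $0<d<|w|$. The triangles $F(d)\to F(d-1)\to j_*j^*F(d-1)$ give $\pi_*F(d)=0$ for $0\leqslant d<|w|$. So $F=0$ by Lemma~\ref{lem:local}$(ii)$.
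\end{proof}

\section{Torus quotients}\label{sec:torus}

\subsection{Definition and first properties}

\begin{defi}\label{def:torus}
A {\it torus quotient} is a stack $\cX=[P/T]$, where a torus $T$ acts with finite stabilizers on a smooth variety $P$, and there is an affine invariant morphism $q\colon P\to Y$ to a projective variety such that $(q_*\cO_P)^T=\cO_Y$.
\end{defi}

The variety $Y$ is the coarse space of $\cX$. We record some elementary facts.
\begin{itemize}
\item[(a)] All orbits have the same dimension, so they are closed and are the geometric fibers of $q$. Closed invariant subsets of $P$ are preimages of closed subsets of $Y$. A smooth closed substack of $\cX$ is again a torus quotient.
\item[(b)] Let $U\subset Y$ be affine and open, and let $x\in q^{-1}(U)$. Any character that is trivial on the stabilizer $T_x$ is the weight of a semi-invariant on $q^{-1}(U)$ that is non-zero at $x$: extend it from the closed orbit of $x$. In particular, if all stabilizers are trivial, then $q$ is a $T$-torsor and $\cX=Y$ is a smooth projective variety.
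\item[(c)] Only finitely many subgroups of $T$ occur as stabilizers, and stabilizers can only grow under specialization. To see this, embed $q^{-1}(U)$ into a representation of $T$.
\item[(d)] The dg-category $\cD(\cX)$ is proper. Indeed, $P$ is smooth, $Y$ is projective, and the functor $q_*(-)^T$ is exact and preserves coherence.
\end{itemize}

Let $\cX$ be a locally closed substack of a torus quotient, or the quotient of a quasi-projective variety by a finite group. Let $Y_m$ be the locally closed subvariety of its coarse space over which the stabilizer has order $m$, and put
$$
\nu(\cX):=\sum_{m\geqslant1}m\cdot\mu(Y_m)\in\Kgm\,.
$$
Exactness of invariants implies that the coarse space of a closed substack $\cZ\subset\cX$ is closed in that of $\cX$. Therefore
\begin{equation}\label{eq:add}
\nu(\cX)=\nu(\cZ)+\nu(\cX\smallsetminus\cZ)\,.
\end{equation}
Denote by $m(\cX)$ the largest order of a stabilizer.

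\subsection{Lowering the order of stabilizers}

\begin{prop}\label{prop:step}
Let $\cX=[P/T]$ be a connected torus quotient and let $\bmu_n\subset T$, $n\geqslant2$. Let $Z\ne P$ be a connected component of the fixed locus of $\bmu_n$, and put $\cZ:=[Z/T]$. Then there are weighted blow-ups of connected torus quotients
$$
\cX\longleftarrow\wX\longrightarrow\cX'
$$
with centers $\cZ\subset\cX$ and $\cZ'\subset\cX'$ and the same exceptional divisor $\cE$, such that $m(\cZ')<m(\cX)$.
\end{prop}
\begin{proof}
{\it Step 1: the construction.} The subvariety $Z$ is smooth and $T$-invariant. Let $U\subset Y$ be affine and open, write $q^{-1}(U)=\Spec A$, and let $I\subset A$ be the ideal of $Z$. Let $A_d\subset A$ be the part where $\bmu_n$ acts with weight $d$ modulo $n$. Note that $A_d\subset I$ for $0<d<n$. Define
$$
R:=A\big[\,t,\ ft^{-d}\ \big|\ f\in I\cap A_d\,,\ 1\leqslant d\leqslant n\,\big]\subset A[t,t^{-1}]\,,\qquad\deg t=-1\,.
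$$
The torus $\wT:=T\times\Gm$ acts on $R$ through the action of $T$ on $A$ and the grading. Remove from $\Spec R$ the common zeros of all homogeneous elements of positive degree. As $U$ varies, the resulting schemes glue to a $\wT$-scheme $\wP$ over $P$. Let $E\subset\wP$ be given by $t=0$, and put $\wX:=[\wP/\wT]$ and $\cE:=[E/\wT]$.

\medskip

{\it Step 2: $\wX\to\cX$ is a weighted blow-up.} If $I=A$, then $t^{-n}\in R$ and $R=A[t,t^{-1}]$. So over $P\smallsetminus Z$ we get $(P\smallsetminus Z)\times\Gm$.

The group $\bmu_n$ has no invariants in the conormal bundle of $Z$. Hence its weights there are represented by integers $w_1,\ldots,w_r$ with
$$
0<w_i<n\,,
$$
and they are constant along $Z$. Given a point of $Z$, choose $T$-semi-invariants $x_i\in I\cap A_{w_i}$ that form a basis of the conormal space at this point. By~(a), we may shrink $U$ so that the $x_i$ generate $I$ and define a smooth morphism $\Spec A\to\bbA^r$. Put $y_i:=x_it^{-w_i}$.

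We claim that $R=A[t,y_1,\ldots,y_r]$. Let $f\in I\cap A_d$ with $1\leqslant d\leqslant n$, and write $f=\sum a_ix_i$ with $a_i\in A_{d-w_i}$. Then
$$
ft^{-d}=\sum a_i\,t^{w_i-d}\,y_i\,.
$$
The terms with $w_i\geqslant d$ lie in $A[t,y]$. For the others we have $0<d-w_i<n$, so $a_i\in I$, and $a_it^{-(d-w_i)}\in A[t,y]$ by induction on $d$. This proves the claim.

Thus $R$ is a quotient of the algebra with generators $t,y_i$ over $A$ and relations $x_i=t^{w_i}y_i$, and the two agree after inverting $t$. The latter algebra is smooth over $k[t,y]$, so it has no $t$-torsion and equals $R$. In other words,
$$
\Spec R=\Spec A\times_{\bbA^r}\bbA^{1+r}\,,
$$
and the locus removed in Step~1 is $y=0$. Therefore $\wP$ is smooth and connected, and $\wX\to\cX$ is a weighted blow-up with center $\cZ$, weights $w$, and exceptional divisor $\cE$.

\medskip

{\it Step 3: $\wX$ is a torus quotient.} Outside $\cE$, the stabilizers are those of $\cX$. Let $e\in E$ lie over $z\in Z$. Choose $i$ with $y_i(e)\ne0$, and let $\chi_i$ be the $T$-weight of $x_i$. If $(\tau,c)\in\wT$ fixes $e$, then $\tau\in T_z$ and $\chi_i(\tau)c^{w_i}=1$. Hence
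\begin{equation}\label{eq:bound}
|\wT_e|\leqslant w_i\cdot|T_z|<n\cdot m(\cX)\,.
\end{equation}

The part of $R^T$ of non-negative degree is finitely generated, with $A^T$ in degree zero. Applying $\Proj$ and gluing over $Y$, we get a projective variety $\wY$. For $h\in R^T$ homogeneous of positive degree, $\Spec R[h^{-1}]$ is open in $\wP$, and its ring of $\wT$-invariants is the coordinate ring of the open subset $h\ne0$ of $\wY$.

It remains to see that these sets cover $\wP$. At a given point, some $\wT$-semi-invariant $f\in R$ of positive degree is non-zero. Let $l$ be the order of the stabilizer of the image of this point in $P$. By~(b), there is $u\in A$, non-zero at the point, such that $h:=uf^l$ is $T$-invariant. So $\wP\to\wY$ is as in Definition~\ref{def:torus}.

\medskip

{\it Step 4: dividing by a reflection.} Consider the subgroup
$$
M:=\{(\zeta,\zeta^{-1})\mid\zeta\in\bmu_n\}\subset\wT\,.
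$$
It acts on $t$ with weight one, and it fixes $A_0$ and all the generators $ft^{-d}$. For $f\in A_d$ with $0<d<n$, we have $f=t^d\cdot ft^{-d}$. So $R$ is generated by $t$ and $R^M$. Comparing weights, we find
$$
R=R^M\oplus tR^M\oplus\ldots\oplus t^{n-1}R^M\,.
$$
Put $P':=\wP/M$ and $T':=\wT/M$, and let $s$ be the function on $P'$ induced by $t^n$. The last formula says that $\wP$ is the subscheme $t^n=s$ of $P'\times\bbA^1$.

In particular, $\wP\to P'$ is finite and flat, so $P'$ is smooth. Hence $\cX':=[P'/T']$ is a connected torus quotient with coarse space $\wY$. The divisor $Z'\subset P'$ given by $s=0$ is isomorphic to $E$, so $s\colon P'\to\bbA^1$ is smooth along $Z'$. The base change of $\wX\to\cX'$ to $P'$ is
$$
[\wP/M]=P'\times_{\bbA^1}[\bbA^1/\bmu_n]\longrightarrow P'\,.
$$
Thus $\wX\to\cX'$ is a weighted blow-up with center $\cZ':=[Z'/T']$, weight $(n)$, and exceptional divisor $\cE$. Finally, $M$ acts trivially on $E\simeq Z'$, so the stabilizers on $Z'$ are the groups $\wT_e/M$. By~\eqref{eq:bound}, their orders are less than $m(\cX)$.
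\end{proof}

\begin{example}
Suppose that $\cX$ is locally $[\bbA^2/\bmu_4]$ with weights $(1,2)$. The step with $n=4$ replaces the origin by $\cP(1,2)$. There remains a single stabilizer $\bmu_2$ on this curve. It acts as a reflection, and the step with $n=2$ removes it.
\end{example}

\subsection{The class of a torus quotient}

\begin{theo}\label{theo:torus}
For every torus quotient $\cX$, the dg-category $\cD(\cX)$ is geometric and $\{\cD(\cX)\}=\nu(\cX)$.
\end{theo}
\begin{proof}
Call $\cX$ {\it good} if the conclusion holds. Disjoint unions of good stacks are good. Moreover, for a weighted blow-up of torus quotients $\wX\to\cX$ whose center $\cZ$ and exceptional divisor $\cE$ are good,
\begin{equation}\label{eq:good}
\cX\text{ is good}\quad\Longleftrightarrow\quad\wX\text{ is good}\,.
\end{equation}
Indeed, by Proposition~\ref{prop:sod}, property~(d), and Theorem~\ref{theo:glue} with its converse, $\cD(\cX)$ is geometric if and only if $\cD(\wX)$ is. Further, \eqref{eq:add} gives $\nu(\wX)-\nu(\cE)=\nu(\cX)-\nu(\cZ)$, which we compare with~\eqref{eq:blowup}.

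Now let $\cX=[P/T]$ be connected and put $m:=m(\cX)$. By~(c), the locus in $\cX$ where the stabilizer has order $m$ is closed. Let $c$ be the number of its irreducible components. We use induction on $(\dim\cX,m,c)$ in lexicographic order.

If $m=1$, then $\cX$ is a smooth projective variety by~(b), and it is good by the definition of $\mu$. Otherwise, let $C\subset P$ be the preimage of one of the $c$ components. Its generic stabilizer contains a subgroup $\bmu_n$ with $n\geqslant2$. Let $Z$ be the connected component of the fixed locus of $\bmu_n$ that contains $C$.

Suppose that $Z=P$. Then $\cX_1:=[P/(T/\bmu_n)]$ is a torus quotient of the same dimension with $m(\cX_1)=m/n$, so it is good. The category $\coh(\cX)$ is a direct sum of $n$ subcategories, according to the weight of $\bmu_n$. Every character of $\bmu_n$ extends to $T$, and twisting by these extensions identifies each summand with $\coh(\cX_1)$. Since also $\nu(\cX)=n\cdot\nu(\cX_1)$, the stack $\cX$ is good.

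Suppose that $Z\ne P$, and apply Proposition~\ref{prop:step}. The stacks $\cZ$, $\cE$, and $\cZ'$ have smaller dimension, so they are good. We have $\cX'\smallsetminus\cZ'\simeq\cX\smallsetminus\cZ$ and $m(\cZ')<m$. Hence $m(\cX')\leqslant m$, and the locus of stabilizers of order $m$ in $\cX'$ is the part of the same locus in $\cX$ that lies outside $\cZ$. As $C\subset Z$, it has fewer than $c$ components. So $\cX'$ is good by induction. Applying~\eqref{eq:good} twice, we conclude that $\wX$ and then $\cX$ are good.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Free actions}

Fix a finite group $G$. Let $L$ be a faithful representation of $G$ over $k$, say the regular one, and let $\Fl$ be the $G$-variety of complete flags in $L$.

\begin{lemma}\label{lem:flag}
If a smooth projective $G$-variety $X$ has an equivariant morphism to $\Fl$, then $[X/G]$ is a torus quotient.
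\end{lemma}
\begin{proof}
Let $Q$ be the variety that parameterizes a point of $X$ together with a non-zero vector in each successive quotient of the corresponding flag. It is a torsor over $X$ under $T:=\Gm^{\dim L}$, and it has an action of $G$ commuting with $T$. An element of $G$ that fixes a point of $Q$ acts unipotently on $L$. Having finite order, it is trivial. So $P:=Q/G$ is smooth, and
$$
[P/T]=[Q/(G\times T)]=[X/G]\,.
$$
The morphism $q\colon P\to X/G$ is affine, $X/G$ is projective, and $(q_*\cO_P)^T=\cO_{X/G}$.
\end{proof}

\begin{prop}\label{prop:exist}
The measure $\mu^G\colon K_0(\Var_k^G)\to\Kgm$ is well defined.
\end{prop}
\begin{proof}
Let $X$ be a smooth projective $G$-variety. Since $R\Gamma(\Fl,\cO)=k$, pull-back identifies $\cD([X/G])$ with a semiorthogonal component of $\cD([(X\times\Fl)/G])$. The latter is geometric by Lemma~\ref{lem:flag} and Theorem~\ref{theo:torus}, hence so is the former. The relations of Theorem~\ref{theo:Bit} follow from~\eqref{eq:blowup} with $w=(1,\ldots,1)$, applied to one $G$-orbit of components of the center at a time. (Blowing up a whole component of $X$ just removes a direct summand.)
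\end{proof}

\begin{theo}\label{theo:free}
If $G$ acts freely on a variety $V$, then $\mu^G(V)=\mu(V/G)$.
\end{theo}
\begin{proof}
First we show that
\begin{equation}\label{eq:flag}
\mu^G(X)=\nu([X/G])
\end{equation}
for every quasi-projective $G$-variety $X$ with an equivariant morphism to $\Fl$. Both sides are additive, and we use induction on $\dim X$. Choose a dense smooth invariant affine open subset $X^\circ\subset X$, and embed it equivariantly into a projective space $\mathbb P$. Apply Theorem~\ref{theo:res} to the closure in $\mathbb P\times\Fl$ of the graph of $X^\circ\to\Fl$. We get a smooth projective $G$-variety $\overline X$ that maps to $\Fl$ and contains $X^\circ$ as a dense open subset. Equality~\eqref{eq:flag} holds for $\overline X$ by Lemma~\ref{lem:flag} and Theorem~\ref{theo:torus}. It holds for $\overline X\smallsetminus X^\circ$ and $X\smallsetminus X^\circ$ by induction. Hence it holds for $X$.

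Now consider $V$. By additivity, we may assume that $V$ is affine. Then $V\to V/G$ is a $G$-torsor, and $(V\times L)/G$ is a vector bundle on $V/G$. After stratifying $V/G$, we may assume that this bundle is trivial. A trivialization is an equivariant morphism from $V$ to the variety of bases of $L$, which maps equivariantly to $\Fl$. So~\eqref{eq:flag} applies, and $\nu([V/G])=\mu(V/G)$ because all stabilizers are trivial.
\end{proof}

\subsection{Actions with a kernel}

\begin{lemma}\label{lem:kernel}
Let $N$ be a normal subgroup of a finite group $K$ satisfying conditions (i) and (ii) of Theorem~\ref{thmA}, and put $H:=K/N$. Then for every $H$-variety $V$, we have
$$
\mu^K(V)=\mu^H\big(\Irr(N)\times V\big)\,.
$$
\end{lemma}
\begin{proof}
Both sides are additive in $V$, so we may assume that $V$ is smooth and projective. It then suffices to give an equivalence $\coh^K(V)\simeq\coh^H(\Irr(N)\times V)$.

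By~(ii), the space $U:=\bigoplus_{W\in\Irr(N)}W$ is a representation of $K$. By~(i) and Schur's lemma, $B:=\End_N(U)$ is the algebra of $k$-valued functions on $\Irr(N)$. Conjugation by $K$ induces on $B$ the natural action of $H$. So $\coh^H(\Irr(N)\times V)$ is the category of $H$-equivariant coherent $B\otimes_k\cO_V$-modules. Consider the functors
$$
\cF\longmapsto(U^\vee\otimes_k\cF)^N\,,\qquad\cM\longmapsto U\otimes_B\cM\,,
$$
with diagonal group actions. The natural morphisms
$$
U\otimes_B(U^\vee\otimes_k\cF)^N\longrightarrow\cF\,,\qquad
\cM\longrightarrow\big(U^\vee\otimes_k(U\otimes_B\cM)\big)^N
$$
are equivariant. The first is the isotypic decomposition of $\cF$ under $N$, and the second is an isomorphism by Schur's lemma. So the functors are mutually inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

For a subgroup $K\subset G$ and a $K$-variety $V$, we have
\begin{equation}\label{eq:ind}
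\mu^G(G\times_KV)=\mu^K(V)\,.
\end{equation}
Indeed, both sides are additive in $V$, and for smooth projective $V$ the quotient stacks are isomorphic.

Both $\mu^G(X)$ and $\mu(X/^{\ex}G)$ are additive in $X$, and the hypotheses of the theorem pass to invariant subvarieties. So we may assume that $X$ is quasi-projective and that all stabilizers are conjugate to one subgroup $N$. Let $K$ be its normalizer, $H:=K/N$, and $V:=X^N$. The translates of $V$ by the cosets in $G/K$ are closed, disjoint, and cover $X$. Thus $X=G\times_KV$, and $H$ acts freely on $V$. Every point of $V$ has stabilizer exactly $N$, so
$$
X/^{\ex}G=(N\times V)/K=\big(C(N)\times V\big)/H\,.
$$
Applying in turn formula~\eqref{eq:ind}, Lemma~\ref{lem:kernel}, condition~(iii), and Theorem~\ref{theo:free}, we obtain
\begin{align*}
\mu^G(X)&=\mu^K(V)=\mu^H\big(\Irr(N)\times V\big)=\mu^H\big(C(N)\times V\big)\\
&=\mu\big((C(N)\times V)/H\big)=\mu(X/^{\ex}G)
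\end{align*}
in $\Kgm$. The equality in $\Ksat$ is its image under the natural homomorphism.\qed

\end{document}
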